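# Convergence of the Koopman Mode Expansion for Fully Nonlinear Parabolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectral expansion of the Koopman operator converges for analytic parabolic equations $u_t=F(x,u,u_x,u_{xx})$ on an interval, for every smooth state in the basin of a stable stationary state and all sufficiently large times. The nonlinearity may involve the highest derivative, the coefficients may depend on $x$, and no conjugacy is assumed. The hypotheses are solvability of the recursion for the Koopman modes and a small-divisor condition on the linearized spectrum. When a linear damping is varied, both hold outside a set of Hausdorff dimension zero. We obtain exponential truncation bounds and analytic inertial manifolds of every dimension, with constants independent of the dimension. For the linear part $u_{xx}-mu$ with irrational $m$, the expansion converges whenever $m$ is a Brjuno number. This condition is also necessary if nonlocal nonlinearities are admitted.

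> **The Koopman mode expansion writes a nonlinear relaxation process as a sum of fixed spatial patterns, each decaying at its own rate. For a partial differential equation there are infinitely many basic rates, and their sums can come arbitrarily close to one another, so the expansion may diverge. We show that for scalar parabolic equations on an interval such failure is exceptional, even when no explicit linearizing transformation exists.**

## I. Introduction

Near a stable nonresonant equilibrium of an analytic ordinary differential equation, Poincaré's theorem expands every analytic observable in products of Koopman eigenfunctions [1]. Existence and uniqueness of these eigenfunctions are well understood [2].

Nakao and Mezić [3] extended this picture formally to scalar partial differential equations (PDEs) on an interval. They expanded the field in products of Koopman eigenfunctionals and described inertial manifolds and isostables as level sets. Their derivation assumes that the PDE is conjugate to its linearization and that the field is a power series in the eigenfunctionals. For the Burgers equation, the Hopf–Cole transformation makes the expansion explicit [4], and Balabane, Mendez, and Najem proved its convergence [5].

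Several lines of work treat equations without an explicit transformation. Foias and Saut constructed expansions in decaying exponentials as asymptotic series [6,7]. The parameterization method gives invariant manifolds and eigenfunctionals associated with finitely many eigenvalues at a time [8,9], and resonances have recently been treated in finite dimensions [10]. Hartman–Grobman theorems give topological conjugacies [11,12], which do not provide power series. Closest to our aim are the infinite-dimensional Siegel theorems of Zehnder [13] and Nikolenko [14] and their recent developments [15]. To our knowledge, none of these gives a convergent expansion for general quasilinear or fully nonlinear parabolic equations.

The aim of this paper is to prove the expansion of Ref. [3] for such equations. There are three obstacles. The recursion for the modes contains small divisors. At decay rate $E$, the nonlinearity costs a factor $E$, while the spectral gaps return only $E^{1/2}$. Finally, all the eigenfunctionals of a given state must be bounded simultaneously, and the series must be shown to sum to the solution.

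We handle the first and third obstacles by a joint induction on coefficients and remainders, a quantitative form of the Foias–Saut procedure. We remove the second by a solution-dependent Liouville transformation of $\partial_t^3u$. Related changes of variables are used in KAM theory [16] and in the construction of inertial manifolds [17].

Section II states and proves the main theorem. Section III verifies its hypotheses for three classes of equations and examines their sharpness. Section IV is a summary. The Appendix contains the induction and the divergent examples.

## II. Koopman operator formalism

### A. System dynamics

We consider
$$
u_t=F(x,u,u_x,u_{xx}),\qquad 0\le x\le L. \tag{1}
$$
At each endpoint we impose either $u=0$ or $u_x=\sigma u$, with a real constant $\sigma$ that may depend on the endpoint. The function $F$ is smooth, is real analytic near $[0,L]\times\{0\}$, and satisfies $\partial F/\partial u_{xx}>0$ and $F(x,0,0,0)=0$. A nonzero stationary state is treated by subtracting it.

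The linearization $\mathcal L$ at zero is a regular Sturm–Liouville operator with simple eigenvalues $-\lambda_j$. We assume stability, $0<\lambda_1<\lambda_2<\cdots$. The basin $\mathcal B$ consists of the states $u$ whose solution $S^tu$ is smooth, exists for all $t\ge0$, and tends to zero in $C^7[0,L]$. Positive constants $c,C$ may change from line to line.

Classically, $\lambda_j=c(j-j_0)^2+O(1)$ with $j_0\in\{0,\frac12,1\}$ [18]. Hence $\lambda_j\asymp j^2$ and $|\lambda_j-\lambda_k|\ge c|j-k|^2$. If $\lambda_k$ is closest to a real number $E$, then $|\lambda_j-E|\ge|\lambda_j-\lambda_k|/2$. Thus, uniformly in $E$,
$$
\sum_{j\ne k}|\lambda_j-E|^{-1}\le C. \tag{2}
$$

### B. Koopman eigenfunctionals and modes

The Koopman operator acts by $U^tg[u]=g[S^tu]$. We seek eigenfunctionals with $U^t\phi_j=e^{-\lambda_jt}\phi_j$.

Let $y=(y_1,y_2,\dots)$, and write $ye^{-\lambda t}$ for $(y_je^{-\lambda_jt})_j$. For a finitely supported multi-index $\alpha$, put $|\alpha|=\sum\alpha_j$ and $E_\alpha=\sum\alpha_j\lambda_j$. Time differentiation acts on power series as the derivation $Dy^\alpha=-E_\alpha y^\alpha$. A *formal solution* is a series
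$$
V(x,y)=\sum_{|\alpha|\ge1}d_\alpha(x)y^\alpha,\qquad DV=F(x,V,V_x,V_{xx}), \tag{3}
$$
whose coefficients are real and satisfy the boundary conditions, and in which the coefficient of $y_j$ is an eigenfunction $q_j\neq0$ of $\mathcal L$. The $d_\alpha$ are the Koopman modes. Equation (3) expresses $(\mathcal L+E_\alpha)d_\alpha$ through modes of lower degree.

We call a series with coefficients in a Banach space *convergent* if
$$
\|f\|_T=\sum_\alpha\|f_\alpha\|e^{-TE_\alpha}<\infty
$$
for some $T$. Since $\lambda_j\asymp j^2$,
$$
\sum_\alpha e^{-sE_\alpha}=\prod_j(1-e^{-s\lambda_j})^{-1}\le e^{C/\sqrt s}\qquad(s>0). \tag{4}
$$
By (4) and Cauchy's inequalities, $f$ converges exactly when its restrictions to finitely many variables are holomorphic and uniformly bounded on some polydisc
$$
\Delta_T=\{y:|y_j|\le e^{-T\lambda_j}\text{ for all }j\}.
$$
A convergent series without constant term has $\|f\|_T\to0$ as $T\to\infty$. Substituting it into an analytic map therefore gives a convergent series.

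### C. Convergence theorem

An irrational number with continued-fraction denominators $\nu_k$ is a *Brjuno number* if $\sum_k\nu_k^{-1}\log\nu_{k+1}<\infty$. We use two hypotheses.

**(H1)** A formal solution exists.

**(H2)** There are a Brjuno number $\omega$ and numbers $0<\delta_j\le1$ with $\sum_jj^{-2}\log(1/\delta_j)<\infty$ such that
$$
|E_\alpha-\lambda_j|\ge\delta_j\,\varepsilon_{|\alpha|},\qquad \varepsilon_n=\operatorname{dist}((n-1)\omega,\mathbb Z),
$$
whenever $|\alpha|\ge2$ and $E_\alpha\ne\lambda_j$.

Hypothesis (H1) is needed just to write the expansion down. It is automatic if the spectrum is *nonresonant*, meaning $E_\alpha\ne\lambda_j$ for all $j$ and $|\alpha|\ge2$. Hypothesis (H2) involves only $\mathcal L$. Since $\varepsilon_n\le1$, the bound $|E_\alpha-\lambda_j|\ge\delta_j$ suffices for it.

**Theorem 1.** *Assume (H1) and (H2). There are a formal solution $V$, a complex neighborhood $\Omega$ of $[0,L]$, constants $r_0,T_0>0$, and functionals $\phi_j:\mathcal B\to\mathbb R$ with $U^t\phi_j=e^{-\lambda_jt}\phi_j$, such that the following hold.*

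*(a) The modes are holomorphic on $\Omega$, and $\sum_\alpha\sup_\Omega|d_\alpha|\,e^{-T_0E_\alpha}\le1$.*

*(b) Let $u\in\mathcal B$, and choose $t_0\ge0$ with $\|S^tu\|_{C^7}\le r_0$ for $t\ge t_0$. Then $|\phi_j[u]|\le e^{(t_0+T_0)\lambda_j}$ for all $j$.*

*(c) For $t\ge t_*=t_0+2T_0$,*
$$
(S^tu)(x)=\sum_{|\alpha|\ge1}d_\alpha(x)\,e^{-E_\alpha t}\prod_j\phi_j[u]^{\alpha_j}. \tag{5}
$$
*The series converges absolutely and uniformly on $\Omega$. The sup norms of the terms with $E_\alpha\ge\Lambda$ sum to at most $e^{-\Lambda(t-t_*)}$.*

Taking $s=\Lambda^{-2/3}$ in (4) shows that at most $e^{C\Lambda^{1/3}}$ terms have $E_\alpha<\Lambda$. For $t>t_*$, the truncation error thus decreases faster than any power of the number of terms. The proof occupies Secs. II D–F.

### D. Semilinear systems

We begin with the system
$$
\frac{dW_j}{d\tau}=-\lambda_jW_j+N_j(W),\qquad j\ge1, \tag{6}
$$
where $N:\ell^1\to\ell^\infty$ is analytic near zero and $N(W)=O(\|W\|^2)$. Call a formal solution $\hat W=\sum w_\alpha\eta^\alpha$ of (6), with $w_\alpha\in\ell^1$, *normalized* if the coefficient of $\eta_j$ is the $j$th unit vector and $(w_\alpha)_j=0$ whenever $|\alpha|\ge2$ and $E_\alpha=\lambda_j$.

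**Lemma 1.** *Assume (H2), and let $\hat W$ be a normalized formal solution of (6). Then $\hat W$ converges. Moreover, there are $r,C>0$ with the following property. For every solution $W\in C([\tau_0,\infty);\ell^1)$ with $\sup\|W\|\le r$, there is a sequence $\eta$ such that*
$$
|\eta_j|\le e^{(\tau_0+C)\lambda_j},\qquad W(\tau)=\hat W(\eta e^{-\lambda\tau})\quad(\tau\ge\tau_0+C).
$$

The proof is in Appendix A.

### E. Reduction of the fully nonlinear equation

Let $u$ be a smooth solution of (1) that is small in $C^7$. Solve (1) for the highest derivative:
$$
u_{xx}=G(x,u,u_x,u_t).
$$
The function $G$ is analytic. Denote its partial derivatives with respect to $u_t,u_x,u$ by $\rho^2,\beta,\gamma$, where $\rho>0$.

Put $v_k=\partial_t^ku$ and $p_k=\partial_xv_k$. Each $v_k$ satisfies the boundary conditions, and $\partial_xp_k=G_k$, where $G_k$ is the $k$th total time derivative of $G$. In particular,
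$$
\partial_x^2v_3=\rho^2\partial_tv_3+\beta\,\partial_xv_3+\gamma v_3+Q. \tag{7}
$$
Here $Q$ is analytic in $x,v_0,\dots,v_3,p_0,p_1,p_2$ and vanishes to second order at $v=p=0$.

Let $\rho_0(x)$ be the value of $\rho$ at $u\equiv0$, and let $L_0=\int_0^L\rho_0\,dx$. Define new coordinates $\xi\in[0,L_0]$ and $\tau$ by
$$
\kappa(t)=\frac1{L_0}\int_0^L\rho\,dx,\qquad \xi=\frac1\kappa\int_0^x\rho\,dx',\qquad d\tau=\kappa^{-2}dt.
$$
Then $\partial_x=(\rho/\kappa)\partial_\xi$ and $\partial_t=\kappa^{-2}\partial_\tau+\xi_t\partial_\xi$. With subscripts denoting total derivatives, (7) becomes
$$
\partial_\tau v_3=\partial_\xi^2v_3+B\,\partial_\xi v_3-\frac{\kappa^2}{\rho^2}(\gamma v_3+Q),\qquad
B=\frac{\kappa(\rho_x-\beta\rho)}{\rho^2}-\kappa^2\xi_t.
$$
We remove the first-order term by setting
$$
\psi=\frac1{2\kappa}\int_0^xB\rho\,dx',\qquad W=e^\psi v_3.
$$
Since $\psi_\xi=B/2$, this gives
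$$
W_\tau=W_{\xi\xi}+PW-e^\psi\frac{\kappa^2}{\rho^2}Q,\qquad
P=\psi_\tau-\psi_{\xi\xi}-\psi_\xi^2-\frac{\kappa^2\gamma}{\rho^2}. \tag{8}
$$
At a Dirichlet endpoint, $W=0$. At any other endpoint, $W_\xi=\Sigma W$ with $\Sigma=\sigma\kappa/\rho+\psi_\xi$.

Let $x=\chi(\xi)$ be the inverse change of coordinate. Regard $Z=(\chi,v_0,p_0,v_1,p_1,v_2,p_2)$ as a function of $\xi$.

**Lemma 2.** *There is an analytic map $\mathcal Z$ from a neighborhood of zero in $C[0,L_0]$ to $C^1[0,L_0]^7\times\mathbb R$ such that $(Z,\kappa)=\mathcal Z(W)$ at each time. The coefficients in (8), and $\Sigma$, are analytic functions of $W$ in the sup norm.*

*Proof.* Assign weight $2k$ to $v_k$ and $2k+1$ to $p_k$. Consider expressions built from $x$ and these variables by analytic functions and the integrals $\int_0^x$ and $\int_0^L$. The weight of an expression is the largest weight occurring in it. Because $\partial_xp_k=G_k$, differentiation in $x$ raises the weight by at most one. Differentiation in $t$ raises it by at most two.

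Thus $\rho,\beta,\gamma,\kappa,\xi$ have weight at most 2, while $B,\psi,\Sigma$ have weight at most 4, and $P,Q$ have weight at most 6. This count is the reason for taking three time derivatives. Substitute $x=\chi(\xi)$ and $dx=\chi_\xi\,d\xi$. Since $G$ is analytic also in $x$, an expression of weight at most 5 becomes an analytic map of $Z$ into $C[0,L_0]$. An expression of weight 6 becomes an analytic map of $(Z,v_3)$, with $v_3\in C[0,L_0]$. In particular $v_3=e^{-\psi[Z]}W$, so it remains only to construct $\mathcal Z$.

The pair $(Z,\kappa)$ solves
$$
\rho\chi_\xi=\kappa,\qquad \partial_\xi v_k=\chi_\xi p_k,\qquad \partial_\xi p_k=\chi_\xi G_k\qquad(k=0,1,2), \tag{9}
$$
with $v_3=e^{-\psi[Z]}W$, with $\chi(0)=0$ and $\chi(L_0)=L$, and with the original boundary conditions on each $(v_k,p_k)$. For $W=0$, a solution is $v=p=0$, $\kappa=1$, $\chi=\chi_0$, where $\rho_0(\chi_0)\chi_0'=1$.

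The linearization in $(Z,\kappa)$ at this solution is triangular. The equations for $(\delta v_k,\delta p_k)$ are the first-order form of $\mathcal L\,\delta v_k=\delta v_{k+1}$, with $\delta v_3=0$. Zero is not an eigenvalue of $\mathcal L$, so they are uniquely solvable for arbitrary continuous forcing, in the order $k=2,1,0$. The remaining equation prescribes
$$
\partial_\xi\big(\rho_0(\chi_0)\,\delta\chi\big)-\delta\kappa,
$$
with $\delta\chi=0$ at both ends. Integration determines $\delta\kappa$ and $\delta\chi$ uniquely. The analytic implicit function theorem gives $\mathcal Z$. Its local uniqueness statement applies to $(Z,\kappa)$ because $u$ is small in $C^7$. ∎

At $u\equiv0$ our change of variables is the classical Liouville transformation. It takes $-\mathcal L$ to the self-adjoint operator $-\partial_\xi^2-P[0]$, with boundary coefficient $\Sigma[0]$. This operator has eigenvalues $\lambda_j$ and uniformly bounded orthonormal eigenfunctions $e_j$ [18].

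Put $W_j=\int We_j\,d\xi$. Green's identity turns (8) into (6), with
$$
N_j=\int_0^{L_0}\Big\{(P[W]-P[0])W-e^\psi\frac{\kappa^2}{\rho^2}Q\Big\}e_j\,d\xi+\Big[(\Sigma[W]-\Sigma[0])We_j\Big]_0^{L_0},
$$
where Dirichlet endpoints contribute nothing. The bound on $e_j$ embeds $\ell^1$ in $C[0,L_0]$. By Lemma 2, $N:\ell^1\to\ell^\infty$ is therefore analytic and $O(\|W\|^2)$. Finally, $W$ lies in the form domain of the operator, so
$$
\sum_j|W_j|\le\Big(\sum_j\lambda_j^{-1}\Big)^{1/2}\Big(\sum_j\lambda_jW_j^2\Big)^{1/2}\le C\|W\|_{H^1}\le C\|u\|_{C^7}. \tag{10}
$$

### F. Conjugacy

We now prove Theorem 1.

*Step 1: the formal solution.* Apply the construction of Sec. II E to a formal solution $V$, with $D$ in place of $\partial_t$. Compositions and the inversion of $\xi$ are defined by Taylor expansion at $y=0$, and the chain rule remains valid. We obtain series $\hat Z,\hat\kappa,\hat W$ with smooth coefficients. Those of $\hat W$ vanish at Dirichlet endpoints and so lie in $\ell^1$. Since the linearization of (9) is invertible, (9) has only one formal solution. Hence
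$$
(\hat Z,\hat\kappa)=\mathcal Z(\hat W),\qquad \hat\kappa^2D\hat W_j=-\lambda_j\hat W_j+N_j(\hat W).
$$
Let $h$ be the series without constant term satisfying $Dh=\hat\kappa^{-2}-1$, and put
$$
\eta=y\,e^{-\lambda h(y)}. \tag{11}
$$
Then $\hat\kappa^2D\eta_j=-\lambda_j\eta_j$. As a series $\sum w_\alpha\eta^\alpha$, therefore, $\hat W$ is a formal solution of (6).

To normalize it, define $\Theta_j(\eta)=\sum_{E_\alpha=\lambda_j}(w_\alpha)_j\eta^\alpha$. This is a nonzero multiple of $\eta_j$ plus a polynomial in $\eta_1,\dots,\eta_{j-1}$. Thus $\Theta$ is invertible, and it commutes with all scalings $\eta\mapsto\eta e^{-\lambda s}$. By (11), replacing $V$ with the formal solution $V\circ\Theta^{-1}$ replaces $\hat W(\eta)$ with $\hat W(\Theta^{-1}\eta)$, which is normalized. We make this replacement. In the nonresonant case it only rescales the $q_j$.

*Step 2: the change of time.* By Lemmas 1 and 2, $\hat W,\hat Z,\hat\kappa$ converge as series in $\eta$. Write $h(y)=\tilde h(\eta)$. In the variables $\eta$ we have $D\tilde h=1-\hat\kappa^2$. Since $E_\alpha\ge\lambda_1$, the series $\tilde h$ converges.

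Choose $T$ with $\|\tilde h\|_T\le\frac12$. For $y\in\Delta_{T+2}$, the holomorphic map $z\mapsto\tilde h(ye^{-\lambda z})$ sends $|z|<2$ into $|z|\le\frac12$. By Cauchy's inequality it is a contraction of the closed unit disc. Its fixed point is bounded and holomorphic in $y$, and by (11) its Taylor series is $h$. It follows that every series convergent in $\eta$ is convergent in $y$. This applies in particular to the Cauchy data
$$
V(0,y)=\hat v_0|_{\xi=0},\qquad V_x(0,y)=\hat p_0|_{\xi=0}.
$$

*Step 3: the modes.* We propagate convergence in $x$ by an estimate of Cauchy–Kovalevskaya type [19]. Choose a bounded convex complex neighborhood $\Omega$ of $[0,L]$ such that $G$ is holomorphic near $\overline\Omega\times\{0\}$. The $d_\alpha$ successively solve linear ordinary differential equations with holomorphic coefficients, so they extend to $\Omega$. On a segment $x=se^{i\theta}$, $s\ge0$, in $\Omega$, put
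$$
M_k(s)=\sum_{E_\alpha\le\Lambda}E_\alpha^k\big(|d_\alpha(x)|+|d_\alpha'(x)|\big)e^{-(T+Ks)E_\alpha},\qquad k=1,2.
$$
Applying $D$ to $V_{xx}=G(x,V,V_x,DV)$ gives
$$
DV_{xx}=\rho^2D^2V+\beta\,DV_x+\gamma\,DV. \tag{12}
$$
The norm $\|\cdot\|_{T+Ks}$, truncated to $E_\alpha\le\Lambda$, is submultiplicative. While $M_1$ stays below a small constant $r_1$, the truncated norms of $V,V_x,DV$ are small, so those of $\rho^2,\beta,\gamma$ are at most $C$. From (12) and $M_1\le M_2/\lambda_1$ we get
$$
M_1'\le(C-K)M_2
$$
almost everywhere, with $C$ independent of $\Lambda,T,K,\theta$.

Take $K=C$. By Step 2, we can choose $T$ so that $M_1(0)<r_1$ for every $\Lambda$. Then $M_1<r_1$ along the whole segment. Hence $\sup_\Omega|d_\alpha|\le Ce^{CE_\alpha}$, and (4) gives (a) for large $T_0$.

*Step 4: actual solutions.* Let $u$ and $t_0$ be as in (b). For small $r_0$, inequality (10) shows that Lemma 1 applies to the corresponding $W$. In particular $\kappa-1$ decays exponentially. We fix the additive constant in $\tau$ by requiring $\tau-t\to0$, and then $|\tau-t|\le C$ for $t\ge t_0$. Define $\phi[u]$ to be the sequence supplied by Lemma 1. This gives (b).

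Put $y(t)=\phi[u]e^{-\lambda t}$, and let $t\ge t_0+C$ with $C$ large. The functions $\tau-t$ and $\tilde h(\phi[u]e^{-\lambda\tau})$ both have $\tau$-derivative $1-\kappa^2$ and tend to zero. They are therefore equal. Uniqueness of the fixed point in Step 2 gives $\tau-t=h(y(t))$, so (11) maps $y(t)$ to $\phi[u]e^{-\lambda\tau}$. By Lemma 2, $\chi$ and $v_0$ are then the sums of $\hat\chi$ and $\hat v_0$ at $y(t)$.

By construction, $\hat v_0(\xi,y)=V(\hat\chi(\xi,y),y)$ as formal series. Both sides converge, because $V$ is holomorphic for $x\in\Omega$. Thus $(S^tu)(\chi)=V(\chi,y(t))$. Since $\chi$ maps onto $[0,L]$, this is (5), after enlarging $T_0$. The tail bound follows from (a) and (b).

Finally, suppose that $y$ and $y'$ lie in some $\Delta_T$, $T\in\mathbb R$, and first differ at index $j$. Then
$$
V(\cdot,ye^{-\lambda t})-V(\cdot,y'e^{-\lambda t})=(y_j-y_j')q_je^{-\lambda_jt}+o(e^{-\lambda_jt}). \tag{13}
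$$
So (5) determines $\phi[u]$ uniquely. Shifting time in (5) now yields $\phi_j[S^tu]=e^{-\lambda_jt}\phi_j[u]$. ∎

### G. Observables, inertial manifolds, and isostables

Fix a large $T>T_0$, and let $\mathcal K$ be the image under $V$ of the real points of $\Delta_T$.

**Corollary.** *Under (H1) and (H2), the following hold.*

*(i) The set $\mathcal K\subset\mathcal B$ is compact and positively invariant, and every orbit in $\mathcal B$ enters it. On $\mathcal K$, the map $\phi$ is a homeomorphic conjugacy to the linear flow, with inverse $V$.*

*(ii) If an observable $g$ is analytic near zero in some $C^k[0,L]$, then $U^tg[u]=\sum_\alpha g_\alpha\,\phi[u]^\alpha e^{-E_\alpha t}$ for $u\in\mathcal B$ and large $t$. The convergence is absolute and the $g_\alpha$ do not depend on $u$.*

*(iii) For every $n$, the set $\mathcal I_n=\{u\in\mathcal K:\phi_j[u]=0\text{ for }j>n\}$ is a positively invariant, analytically embedded $n$-dimensional box. For $t\ge t_0+T_0+T$, the solution $S^tu$ is within $e^{-\lambda_{n+1}(t-t_*)}$ of a solution in $\mathcal I_n$, in the sup norm.*

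*(iv) Two states have the same value of $\phi_1$ exactly when their solutions differ by $o(e^{-\lambda_1t})$.*

*Proof.* For real $y\in\Delta_T$, the function $V(\cdot,ye^{-\lambda t})$ is a decaying solution, and $\phi[V(\cdot,y)]=y$ by (13). The polydisc is compact in the product topology, and $V$ maps it continuously into every $C^k$. With Theorem 1, this gives (i). For (ii), substitute $V$ into $g$. Part (iv) follows from (13).

For (iii), $V$ is injective and analytic on the box $y_{n+1}=y_{n+2}=\cdots=0$. If its derivative annihilated a vector $\dot y\neq0$, the corresponding solution of the variational equation would vanish for all $t\ge0$. But that solution has leading term $\dot y_jq_je^{-\lambda_jt}$, where $j$ is the first index with $\dot y_j\neq0$. So $V$ is an embedding. Setting $\phi_j=0$ for $j>n$ in (5) produces a solution in $\mathcal I_n$ and removes only terms with $E_\alpha\ge\lambda_{n+1}$. ∎

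## III. Examples

### A. Burgers and phase-diffusion equations

The Dirichlet problems in Ref. [3] have $\lambda_j=(j\pi/L)^2$. Every nonzero divisor has modulus at least $(\pi/L)^2$, so (H2) holds. For the Burgers equation, (H1) follows by expanding
$$
V=-2\,\partial_x\log\Big(1+\sum_jy_j\cos\frac{j\pi x}{L}\Big).
$$
For the phase-diffusion equation with stationary state $\bar u$, one expands $\log\big(1+e^{-\bar u}\sum_jy_j\sin(j\pi x/L)\big)$. Theorem 1 therefore includes these resonant examples.

### B. General equations with damping

**Theorem 2.** *Fix $F$ and the boundary conditions. For all $m>-\lambda_1$ outside a set of Hausdorff dimension zero, Theorem 1 applies to*
$$
u_t=F(x,u,u_x,u_{xx})-mu.
$$
*The exceptional set depends only on $\mathcal L$.*

*Proof.* The divisors are $E_\alpha-\lambda_j+(|\alpha|-1)m$. They are affine in $m$ with slope at least one, so only countably many $m$ are resonant.

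Restrict $m$ to a compact interval, on which $\lambda_i+m\asymp i^2$ uniformly. A divisor with index $j$ can have modulus below one only if $E_\alpha\le Cj^2$. By (4), there are at most $e^{Cj^{2/3}}$ such $\alpha$. The values of $m$ for which some divisor with index $j$ has modulus below $e^{-j^{3/4}}$ are thus covered by $e^{Cj^{2/3}}$ intervals of length $2e^{-j^{3/4}}$. For every $s>0$,
$$
\sum_je^{Cj^{2/3}-sj^{3/4}}<\infty.
$$
Hence the values covered for infinitely many $j$ form a set of dimension zero.

For any other nonresonant $m$, let $\delta_j>0$ be the minimum of $1$ and the moduli of the divisors with index $j$. Then $\log(1/\delta_j)\le j^{3/4}$ for large $j$, which gives (H2). Nonresonance gives (H1). ∎

The waiting time in Theorem 1 cannot be dropped. With Neumann conditions and $m>0$, the equation $u_t=u_{xx}-mu-u^2$ has the spatially constant solutions
$$
u(t)=\frac{mye^{-mt}}{1-ye^{-mt}},\qquad y=\frac{u(0)}{m+u(0)},\qquad u(0)>-m.
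$$
Their expansion converges only for $t>m^{-1}\log|y|$. This threshold tends to infinity as $u(0)\downarrow-m$.

### C. Constant-coefficient linear part

Let $\mathcal L=\partial_x^2-m$ on $[0,\pi]$, with Dirichlet conditions and $m>-1$. Then $\lambda_j=j^2+m$, and
$$
E_\alpha-\lambda_j\in\mathbb Z+(|\alpha|-1)m. \tag{14}
$$
For rational $m$, the nonzero divisors are bounded away from zero. A convergent expansion then exists if and only if a formal solution does.

For irrational $m$ we also consider
$$
u_t=u_{xx}-mu+\mathcal N[u], \tag{15}
$$
where $\mathcal N:C[0,\pi]\to C[0,\pi]$ is analytic near zero, is $O(\|u\|^2)$, and may be nonlocal.

**Theorem 3.** *Let $m>-1$ be irrational.*

*(a) If $m$ is a Brjuno number, Theorem 1 applies to every equation (1) with this linear part. The expansion also converges, for large times, to every solution of (15) that tends to zero in $H_0^1$.*

*(b) If $m$ is not a Brjuno number, there is an equation (15) for which the terms $d_\alpha y^\alpha$ are unbounded whenever $y_1y_2\ne0$. The series (5) then diverges at every time when $\phi_1\phi_2\neq0$.*

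*(c) If the denominators of $m$ satisfy $\sup_k\nu_k^{-1}\log\nu_{k+1}=\infty$, the nonlinearity in (b) can be a local analytic function $f(x,u)$.*

For (a), Eq. (14) gives nonresonance and (H2) with $\omega=m$ and $\delta_j=1$. In the case of (15), Lemma 1 applies directly to the sine coefficients. Parts (b) and (c) are proved in Appendix B.

For instance, when $m=\sqrt2$ the expansion converges for each of
$$
u_t=u_{xx}-mu-u^3,\qquad u_t=\frac{u_{xx}}{1+u_x^2}-mu,\qquad u_t=\arctan u_{xx}-mu.
$$

## IV. Summary

We have proved that the Koopman mode expansion of a fully nonlinear analytic parabolic equation on an interval converges to the solution after a finite time. The hypotheses hold for all dampings outside a set of Hausdorff dimension zero. The conjugacy and the power series assumed in Ref. [3] are thereby obtained on a set that every orbit in the basin enters. The joint zero level sets of the eigenfunctionals form analytic inertial manifolds there, with uniform tracking estimates.

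For the class (15), the Brjuno condition on an irrational damping is necessary and sufficient. For local nonlinearities we have proved its sufficiency, but only the necessity of the weaker condition $\sup_k\nu_k^{-1}\log\nu_{k+1}<\infty$. We have not closed that gap. The proof uses one space dimension and separated boundary conditions, through (2) and the Liouville transformation.

## Appendix

### A. Proof of Lemma 1

*Weights.* We use the Siegel–Brjuno lemma [20,21] in the following form. If $\omega$ is a Brjuno number, the sequence
$$
\zeta_1=1,\qquad \zeta_n=\varepsilon_n^{-1}\max_{0<k<n}\zeta_k\zeta_{n-k}
$$
satisfies $\zeta_n\le C_1^n$ for some $C_1$. Put $g_n=C_1^n/\zeta_n\ge1$. Since $\varepsilon_n\le1$,
$$
g_n\le\varepsilon_n\,g_{n_1}\cdots g_{n_k}\qquad(n=n_1+\dots+n_k,\ k\ge2). \tag{A1}
$$
Write $N(W)=\sum_{k\ge2}N^{(k)}(W,\dots,W)$, where $N^{(k)}$ is $k$-linear with norm at most $C_0^k$.

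*Windows.* The eigenvalues are uniformly separated. We can therefore choose levels $\Lambda_0=0$, $\Lambda_1=\lambda_1/2$, $\Lambda_2,\dots$, all at distance at least $c$ from every $\lambda_j$, with
$$
\lambda_1/4\le\Lambda_{n+1}-\Lambda_n\le\lambda_1/2.
$$
Call $n$ *singular* if $I_n=[\Lambda_{n-1},\Lambda_n)$ contains some $\lambda_j$, and *regular* otherwise. Every $\lambda_j$ outside $I_n$ is at distance at least $c$ from it. By (2) and (H2), if $|\alpha|\ge2$ and $E_\alpha\in I_n$, then
$$
\sum_{j:\lambda_j\ne E_\alpha}|\lambda_j-E_\alpha|^{-1}\le CK_n/\varepsilon_{|\alpha|}. \tag{A2}
$$
Here $K_n=1$ for regular $n$, and $K_n=\max_{\lambda_j\in I_n}\delta_j^{-1}$ for singular $n$.

*Induction hypothesis.* At stage $n$, the numbers $\eta_j$ with $\lambda_j<\Lambda_n$ will have been chosen. Put $c_\alpha=w_\alpha\eta^\alpha$ and
$$
R_n(\tau)=W(\tau)-\sum_{E_\alpha<\Lambda_n}c_\alpha e^{-E_\alpha\tau},
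$$
$$
a_k(T)=\sum_{E_\alpha\in I_k}g_{|\alpha|}\|c_\alpha\|e^{-E_\alpha T},\qquad
b_n(T)=\sup_{\tau\ge T}e^{\Lambda_n(\tau-T)}\|R_n(\tau)\|.
$$
Unmarked norms are those of $\ell^1$. For small $r$, we construct $\tau_0=T_1\le T_2\le\cdots$ such that, at $T=T_n$,
$$
\sum_{\substack{k\le n\\ k\text{ regular}}}a_k\le r,\qquad a_k\le\frac r{k^2}\quad(k\le n\text{ singular}),\qquad b_n\le4r. \tag{A3}
$$
Since $1$ is regular, (A3) implies $\sum_{k\le n}a_k\le2r$. The constants in the induction are independent of $n$, $r$, and $W$.

For $n=1$ we have $a_1=0$ and $R_1=W$. Let $M$ be the supremum of $e^{\Lambda_1(\tau-\tau_0)}\|W(\tau)\|$ over a bounded interval starting at $\tau_0$. Duhamel's formula gives
$$
M\le r+CrM\sum_j(\lambda_j-\Lambda_1)^{-1}.
$$
Thus $b_1\le2r$ for small $r$.

*The nonlinear term.* Assume (A3), with $T=T_n$. Suppose $|\alpha|\ge2$ and $E_\alpha<\Lambda_{n+1}$. Every proper part $\alpha'$ of $\alpha$ has $E_{\alpha'}\le E_\alpha-\lambda_1<\Lambda_n$. Hence $c_\alpha$ is already defined. Because $\hat W$ is a formal solution,
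$$
(\lambda_j-E_\alpha)(c_\alpha)_j=(f_\alpha)_j,\qquad
f_\alpha=\sum_{k\ge2}\ \sum_{\alpha^1+\dots+\alpha^k=\alpha}N^{(k)}(c_{\alpha^1},\dots,c_{\alpha^k}).
$$
Insert $W=\sum_{E_\alpha<\Lambda_n}c_\alpha e^{-E_\alpha\tau}+R_n$ into $N$, and write
$$
N(W)=\sum_{|\alpha|\ge2,\ E_\alpha<\Lambda_{n+1}}f_\alpha e^{-E_\alpha\tau}+H(\tau).
$$
Each term of $H$ is either an exponential with rate at least $\Lambda_{n+1}$, or contains $R_n$ and at least one further factor. In the second case its decay rate is at least $\Lambda_n+\lambda_1/2\ge\Lambda_{n+1}$. Using (A1) and (A3), we obtain
$$
\sum_{|\alpha|\ge2,\ E_\alpha<\Lambda_{n+1}}\frac{g_{|\alpha|}}{\varepsilon_{|\alpha|}}\|f_\alpha\|_\infty e^{-E_\alpha T}
+\sup_{\tau\ge T}e^{\Lambda_{n+1}(\tau-T)}\|H\|_\infty
\le\sum_{k\ge2}(6C_0r)^k\le Cr^2. \tag{A4}
$$
Components with a zero divisor vanish by normalization, so (A2) gives
$$
\|c_\alpha\|\le CK_k\,\varepsilon_{|\alpha|}^{-1}\|f_\alpha\|_\infty\qquad(|\alpha|\ge2,\ E_\alpha\in I_k). \tag{A5}
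$$

*The new amplitudes and remainder.* Put
$$
Y=W-\sum_{|\alpha|\ge2,\ E_\alpha<\Lambda_{n+1}}c_\alpha e^{-E_\alpha\tau},
$$
so that $Y_j'=-\lambda_jY_j+H_j$. For $\lambda_j<\Lambda_{n+1}$, the limit $\eta_j=\lim_{\tau\to\infty}e^{\lambda_j\tau}Y_j$ exists by (A4). If $\lambda_j<\Lambda_n$, it agrees with the earlier choice, because $R_n=O(e^{-\Lambda_n\tau})$. The new remainder is
$$
(R_{n+1})_j=
\begin{cases}
-\displaystyle\int_\tau^\infty e^{-\lambda_j(\tau-s)}H_j(s)\,ds,&\lambda_j<\Lambda_{n+1},\\[2mm]
e^{-\lambda_j(\tau-T)}Y_j(T)+\displaystyle\int_T^\tau e^{-\lambda_j(\tau-s)}H_j(s)\,ds,&\lambda_j>\Lambda_{n+1}.
\end{cases}
$$
Each integral has modulus at most $Cr^2e^{-\Lambda_{n+1}(\tau-T)}/|\lambda_j-\Lambda_{n+1}|$. In the first case we also have $\eta_je^{-\lambda_jT}=Y_j(T)-(R_{n+1})_j(T)$. Summing over $j$ with (2) gives
$$
b_{n+1}(T)+\sum_{\lambda_j<\Lambda_{n+1}}|\eta_j|e^{-\lambda_jT}\le\|Y(T)\|+Cr^2. \tag{A6}
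$$

*Regular step.* Suppose $n+1$ is regular. Terms with $|\alpha|=1$ occur only in singular windows. Thus (A4) and (A5) bound the sum of $a_k$ over all regular $k\le n+1$ by $Cr^2\le r$. Then $\|Y(T)\|\le3r$, and (A6) gives $b_{n+1}\le4r$. We take $T_{n+1}=T_n$.

*Singular step.* Otherwise, (A4)–(A6) give $a_{n+1}+b_{n+1}\le CK_{n+1}r$, with $C\ge1$. Increasing $T$ by $s$ multiplies both quantities by at most $e^{-\Lambda_ns}$ and does not increase any $a_k$. Hence (A3) is restored at
$$
T_{n+1}=T_n+\Lambda_n^{-1}\log\big(CK_{n+1}(n+1)^2\big).
$$

*Conclusion.* If $\lambda_j\in I_{n+1}$, then $n\asymp\Lambda_n\asymp j^2$. By (H2), the limit $T_\infty$ of the $T_n$ satisfies
$$
T_\infty-\tau_0\le C\sum_j\frac{1+\log j+\log(1/\delta_j)}{j^2}<\infty.
$$
Consequently,
$$
\sum_\alpha\|c_\alpha\|e^{-E_\alpha T_\infty}\le2r,\qquad \|R_n(\tau)\|\le4re^{-\Lambda_n(\tau-T_\infty)}\quad(\tau\ge T_\infty).
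$$
The first inequality bounds the $\eta_j$. The second shows that $R_n(\tau)\to0$ for $\tau>T_\infty$, which proves the expansion of $W$.

To prove that $\hat W$ itself converges, repeat the induction with all $\eta_j=1$ and $T_1=0$, omitting $W$, $H$, and the remainders. The bounds on $f_\alpha$ and $c_\alpha$ in (A4) and (A5) are unchanged. The linear terms in a singular window contribute at most $Cg_1$. They are absorbed by the same increase of $T$, with a constant depending on the fixed number $r$. This gives $\|\hat W\|_{T_\infty}\le2r$. ∎

### B. Proof of Theorem 3(b) and (c)

We take $q_j=\sin jx$ and use multi-indices supported on $\{1,2\}$.

*Near resonances.* Let $\nu$ be a large denominator of $m$, and $\nu'$ the next one. Let $z$ be the integer closest to $\nu m$, so that $\theta=|\nu m-z|<1/\nu'$. Given an integer $0\le b^*\le3\nu-\nu^{2/3}$, let $j$ be the least positive integer not divisible by $3$ with $j^2\ge1+3(\nu+z+b^*)$. Define the integer $b$ by
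$$
j^2=1+3(\nu+z+b).
$$
Then $j\asymp\sqrt\nu$ and $0\le b-b^*\le C\sqrt\nu$. The multi-index $\alpha=(3\nu+1-b,\,b)$ satisfies
$$
|\alpha|=3\nu+1,\qquad |E_\alpha-\lambda_j|=3\theta. \tag{A7}
$$

*Part (b).* Denominators grow at least geometrically, so those with $\log\nu'<\sqrt\nu$ contribute a finite amount to the Brjuno sum. Discard them and finitely many others, and relabel the rest as $\nu_1<\nu_2<\cdots$. Then
$$
\nu_{k+1}\ge e^{\sqrt{\nu_k}},\qquad \sum_k\nu_k^{-1}\log\frac1{3\theta_k}=\infty. \tag{A8}
$$
Start with $\alpha^0=(1,0)$ and $j_0=1$. For $k\ge1$, put
$$
n_k=\big\lfloor(3\nu_k-\nu_k^{2/3})/|\alpha^{k-1}|\big\rfloor.
$$
Construct $(\alpha^k,j_k)$ as above from $\nu_k$, taking $b^*$ to be the second entry of $n_k\alpha^{k-1}$. The difference $\mu^k=\alpha^k-n_k\alpha^{k-1}$ has second entry in $[0,C\sqrt{\nu_k}]$. The sum of its entries lies between $\nu_k^{2/3}$ and $\nu_k^{2/3}+1+|\alpha^{k-1}|$. For large $\nu_1$, both entries are therefore nonnegative, $2<j_1<j_2<\cdots$, and $\sum_k|\mu^k|/|\alpha^k|<\infty$.

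Writing $u_j$ for the sine coefficients of $u$, define
$$
\mathcal N[u]=\sum_{k\ge1}u_{j_{k-1}}^{\,n_k}\,u_1^{\mu^k_1}\,u_2^{\mu^k_2}\,\sin j_kx.
$$
The $k$th term has degree at least $\nu_k^{2/3}$, and $|u_j|\le2\|u\|_\infty$. Thus $\mathcal N$ is analytic near zero. The system is triangular, with $\phi_1=u_1$ and $\phi_2=u_2$. Its modes include $d_{\alpha^k}=c_k\sin j_kx$, where, by (A7),
$$
c_0=1,\qquad |c_k|=|c_{k-1}|^{n_k}/(3\theta_k).
$$
The numbers $l_k=|\alpha^k|^{-1}\log|c_k|$ satisfy
$$
l_k=\Big(1-\frac{|\mu^k|}{|\alpha^k|}\Big)l_{k-1}+\frac1{|\alpha^k|}\log\frac1{3\theta_k}.
$$
The factors in parentheses have a positive infinite product. By (A8), $l_k\to\infty$. Hence $|c_ky^{\alpha^k}|\to\infty$ whenever $y_1y_2\ne0$.

*Part (c).* We adapt Cremer's choice of signs [22]. Choose increasing denominators with $\nu_k^{-1}\log(1/\theta_k)\to\infty$, and construct $(\alpha^k,j_k)$ with $b^*=0$. Put
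$$
B_k(x)=\sin(j_kx)\,(\sin x)^{\alpha^k_1}(\sin2x)^{\alpha^k_2},\qquad f(x,u)=\sum_k\pm B_k(x)\,u^{|\alpha^k|}.
$$
On a fixed complex strip, $|B_k|\le C^{|\alpha^k|}$. So $f$ is analytic near $[0,\pi]\times\{0\}$. Testing the coefficient of $y^{\alpha^k}$ in (3) against $\sin j_kx$ gives
$$
(\lambda_{j_k}-E_{\alpha^k})\int_0^\pi d_{\alpha^k}\sin j_kx\,dx=\pm\binom{|\alpha^k|}{\alpha_2^k}\int_0^\pi B_k^2\,dx+J_k,
$$
where $J_k$ depends only on the earlier signs. Choose the $k$th sign so that the two terms on the right do not have opposite signs.

The highest complex Fourier coefficient of $B_k$ has modulus $2^{-|\alpha^k|-1}$. Parseval's identity and (A7) therefore give
$$
\|d_{\alpha^k}\|_\infty\ge c\,4^{-|\alpha^k|}/\theta_k.
$$
Thus $\|d_{\alpha^k}\|_\infty^{1/|\alpha^k|}\to\infty$, which proves the claim. ∎
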